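\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tend}{\tau_{\mathrm{end}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
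\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Polarized high-frequency waves for all times\\ and with exponential accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baumstark, Jahnke and Lubich constructed polarized solutions of semilinear hyperbolic systems with a small wavelength $\eps$. These solutions have a modulated Fourier expansion in a single phase, with a remainder $O(\eps^{m+1})$ over times $O(1/\eps)$. We show that polarized solutions exist for all $t\ge0$ if the maximum norm of the solution of the associated nonlinear Schr\"odinger equation is square integrable in time. The envelope may be large, and neither a conserved energy nor dispersion of the other branches is required. For envelopes of Gevrey class $s\ge1$ the remainder is $O(\exp(-c\eps^{-1/s}))$, on bounded and unbounded time intervals alike, provided only that the third harmonic is non-resonant. Examples show that the integrability exponent $2$ cannot be increased and that no truncation of the power series in $\eps$ attains this accuracy.
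\end{abstract}

\section{Introduction}

The subject of this paper is the semilinear Friedrichs system
\begin{equation}\label{PDE}
\partial_t u+A(\partial_x)u+\frac1\eps Eu=\eps\,T(u,u,u),\qquad x\in\R^d,\quad t\ge0,
\end{equation}
for $u(t,x)\in\R^n$ and $0<\eps\ll1$. The coefficients of $A(\partial_x)=\sum_{\iota=1}^dA_\iota\partial_\iota$ are real symmetric matrices, $E$ is real and skew-symmetric, and $T$ is a real trilinear map, extended trilinearly to $\mathbb{C}^n$. The standard examples are Klein--Gordon systems and the Maxwell--Lorentz system \cite{CL}.

\paragraph{Polarized solutions.}
Let $(\omega,\kappa)$ satisfy the dispersion relation, put $\theta=(\kappa\cdot x-\omega t)/\eps$, and let $p$ be an envelope with values in the corresponding eigenspace. Baumstark, Jahnke and Lubich \cite[Theorem 2.4]{BJL} proved that, under a non-resonance condition, $p$ determines a solution
\begin{equation}\label{old}
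u(t,x)=\sum_{|j|\le m,\ j\text{ odd}}u_j(t,x)\,\ee^{\ii j\theta}+O(\eps^{m+1}),\qquad 0\le t\le\tend/\eps,
\end{equation}
with non-oscillatory modulation functions $u_j$. It is called polarized because the other frequencies belonging to $\kappa$ are absent up to the remainder. To leading order, $u_1$ is given by the solution $U$ of a nonlinear Schr\"odinger equation (NLS). Both $m$ and $\tend$ are fixed and finite in \eqref{old}. We remove these two restrictions.

\paragraph{Unbounded time intervals.}
We show that $\tend=\infty$ is admissible if $\int_0^\infty\|U(\tau)\|_{L^\infty}^2\,d\tau<\infty$. This cannot follow from a stability estimate for the initial value problem. For instance, one may append to \eqref{PDE} the scalar equation $\partial_tu_{n+1}=\eps u_{n+1}^3$, and then arbitrarily small perturbations of any solution blow up. The global polarized solution has to be selected by a condition at $t=\infty$.

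\paragraph{Exponential accuracy.}
For analytic $p$ we obtain a remainder $O(\ee^{-c/\eps})$, uniformly in time. An optimal choice of $m$ in the construction of \cite{BJL} does not give this. There the $u_j$ are polynomials in $\eps$, and already in a linear example their error is at least $\ee^{-C/\sqrt\eps}$ for every degree.

\paragraph{Earlier work.}
The NLS approximation over times $O(1/\eps)$ is justified in \cite{KSM,DJMR,CL,La}. Sharper error bounds for \eqref{PDE} are proved in \cite{BJ1,BJ2}. Logioti, Meng and Schneider \cite{LMS} extend the higher-order approximation to quadratic nonlinearities and also treat non-polarized data. All these results have algebraic accuracy and concern the time scale of \eqref{old}. In geometric optics, Lannes and Rauch \cite{LR} gained a logarithmic factor in time. Global approximations by scattering NLS solutions are known for Klein--Gordon equations \cite{Na,KSV}, where the full equation is dispersive. Exponentially small remainders in averaging go back to Neishtadt \cite{Ne}; see \cite{CHL} for modulated Fourier expansions of ordinary differential equations and \cite{MS} for Hamiltonian PDEs with Gevrey data.

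\paragraph{Method.}
We do not expand in $\eps$. The modulation functions solve a fixed-point problem that keeps the exact dispersion of the selected branch and inverts the non-resonant equations for low frequencies in space \emph{and time}. The discarded frequencies are small by Gevrey regularity, with one time derivative counted as two space derivatives. Several tools are classical: decay estimates as in \cite{St}, their formulation in modulation spaces \cite{Fe,WH}, the Galilean vector field \cite{Ca}, and integration from infinity as in the Lyapunov--Perron method.

\paragraph{Outline.}
Section~\ref{Sec.result} states the main result, Theorem~\ref{thm}, and its limits. The equations for the modulation functions are set up in Section~\ref{Sec.construction} and solved in Section~\ref{Sec.bounds}. Section~\ref{Sec.error} constructs the exact solution and proves uniqueness. Section~\ref{Sec.examples} contains the examples.

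\section{Statement of the main result}\label{Sec.result}

We write $A(k)=\sum_\iota k_\iota A_\iota$ and fix $\kappa\in\R^d\setminus\{0\}$.

\begin{Assumption}\label{Ass.om}
We have $\omega=\omega_1(\kappa)$, where $\omega_1(k)$ is an eigenvalue of $A(k)-\ii E$ that is continuous and of constant multiplicity for $k$ near $\kappa$.
\end{Assumption}

Then $\omega_1$ and its eigenprojection are analytic near $\kappa$. In \cite{BJL} only twofold differentiability of $\omega_1$ is listed, but the construction there uses two identities from \cite{La} for which constant multiplicity is the standard hypothesis. We set
\[
c_g=\nabla\omega_1(\kappa),\qquad H=\nabla^2\omega_1(\kappa),\qquad \cL_j=-j\omega\,\Id+A(j\kappa)-\ii E .
\]
Let $\cP$ be the orthogonal projection onto $\ker\cL_1$, let $\cP^\perp=\Id-\cP$, and let $p\ne0$ be a Schwartz function with $\cP p=p$. In the variables $\tau=\eps t$ and $\xi=x-c_gt$, the NLS reads
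\begin{equation}\label{NLS}
\partial_\tau U-\tfrac{\ii}{2}\nabla_\xi\cdot H\nabla_\xi U=\cP\cN(U),\qquad U(0)=p,
\end{equation}
where $\cN(U)=T(\overline U,U,U)+T(U,\overline U,U)+T(U,U,\overline U)$. Let $I=[0,\tend]$ if $0<\tend<\infty$, and $I=[0,\infty)$ if $\tend=\infty$.

\begin{Assumption}\label{Ass.NLS}
The Schwartz-class solution $U$ of \eqref{NLS} exists on $I$, and
\[
\int_I\|U(\tau)\|_{L^\infty}^2\,d\tau<\infty .
\]
\end{Assumption}

For finite $\tend$ this only asks for existence, as in \cite{BJL}. For $\tend=\infty$ it holds, for example, if $\operatorname{rank}H\ge2$ and $p$ is small. It holds for all $p$ if \eqref{NLS} is the scalar defocusing equation with definite $H$ and $d=2,3$; cf.\ \cite[Chapter 7]{Ca}.

\begin{Assumption}\label{Ass.L}
Let $m$ be an odd positive integer or $m=\infty$. The matrices $\cL_j$ with odd $3\le j\le m+2$ are invertible, and
$\Lambda:=\max\big(1,\sup_j|\cL_j^{-1}|\big)$ is finite, the supremum being taken over these $j$.
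\end{Assumption}

We treat two classes of envelopes at once. Each comes with a sequence $M_\ell$ that bounds derivatives and a function $\Phi$ that measures accuracy.
\begin{itemize}
\item[(S)] There is no further condition on $p$. Fix any even $N\ge2$, and put $M_\ell=\ell!$ for $\ell\le N$, $M_\ell=\infty$ for $\ell>N$, and $\Phi(K)=K^{-N}$.
\item[(G)] For some $s\ge1$ we have $\|\partial^\alpha p\|_{L^1}\le C^{|\alpha|+1}(|\alpha|!)^s$ for all $\alpha$. Put $M_\ell=(\ell!)^s$ and $\Phi(K)=\exp(-K^{1/s})$.
\end{itemize}

Let $D=-\ii\nabla_\xi$. Fix a real even $\psi\in C_c^\infty(\R^d)$ whose integer translates sum to $1$, and define the modulation space norms
\[
\|f\|_q=\sum_{\nu\in\mathbb{Z}^d}\|\psi(D-\nu)f\|_{L^q}.
\]
The norm $\|\cdot\|_q$ controls both the $L^q$ norm and the maximum norm. With $\jb\tau=1+|\tau|$ we put
\[
\tn{v}=\sup_{\tau\in I}\Big(\|v(\tau)\|_2+\jb\tau^{2/3}\|v(\tau)\|_6\Big).
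\]
Finally, $\partial^{(\ell)}$ denotes any derivative $\partial_\tau^a\partial_\xi^\alpha$ with $2a+|\alpha|=\ell$. Harmonic indices $j$ are always odd.

\begin{Theorem}[Modulated Fourier expansion]\label{thm}
Let $0<\tend\le\infty$, let Assumptions~\ref{Ass.om}--\ref{Ass.L} hold, and consider case {\rm(S)} or {\rm(G)}. There are $c,C>0$, independent of $\eps$ and $m$, such that for $\Lambda\eps\le c$ the system \eqref{PDE} has a classical solution
\begin{equation}\label{mfe}
u(t,x)=\sum_{j}v_j(\tau,\xi)\,\ee^{\ii j\theta}+R(\tau,\xi),\qquad \tau=\eps t\in I,
\end{equation}
with $v_{-j}=\overline{v_j}$ and the following properties.
\begin{enumerate}
\item $\cP v_1(0,\cdot)=p$.
\item For all $j\ge1$ and $\ell\ge0$,
\begin{align*}
\tn{\partial^{(\ell)}v_j}&\le C^{\ell+1}M_\ell\;2^{-j}\,(C\Lambda\eps^2)^{\min(j-1,\,m+1)/2},\\
\tn{\partial^{(\ell)}\cP^\perp v_1}&\le C^{\ell+1}M_{\ell+1}\,\eps .
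\end{align*}
\item The remainder satisfies
\[
\tn{R}\le C\,\Phi\big(c/(\Lambda\eps)\big).
\]
If the sum is truncated to $|j|\le m$, the remainder is therefore at most $C\eta$, where
\[
\eta=(C\Lambda\eps^2)^{(m+1)/2}+\Phi\big(c/(\Lambda\eps)\big)
\]
and the first term is zero for $m=\infty$.
\item If $\tend=\infty$, then $\|u(t)-u_+(t)\|_2\le C(1+\eps t)^{-1}$ for a solution $u_+$ of the linear system. It consists only of plane waves $\ee^{\pm\ii(k\cdot x-\omega_1(k)t)/\eps}$ with $k$ near $\kappa$.
\end{enumerate}
The expansion is unique in the following sense. Let $u'=\sum_{|j|\le m}v_j'\ee^{\ii j\theta}+R'$ be a solution on $I$, or on a fixed interval $[0,\tau_1]\subset I$, with
\[
v_{-j}'=\overline{v_j'},\qquad \cP v_1'(0)=p,\qquad \sum_j\tn{\partial^{(\ell)}v_j'}\le C_1^{\ell+1}M_\ell,\qquad \tn{R'}\le\eta'\le1 .
\]
Then $\|u-u'\|_2$ and $\|v_j-v_j'\|_2$, $|j|\le m$, are at most $C(\eta+\eta')$ on that interval. Here $c$ and $C$, including those in $\eta$, also depend on $C_1$ and $\tau_1$.
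\end{Theorem}

\begin{Remark}[Comparison with \cite{BJL}]\label{Rem.old}
For finite $m$ and $\tend$, case (S) with large $N$ gives the bounds of \cite[Theorem 2.4]{BJL} for $u_j(t,x)=v_j(\eps t,x-c_gt)$. The solution built in \cite{BJL} is admissible as $u'$ on bounded $\tau$-intervals, with $\eta'=O(\eps^{m+1})$. Indeed, its coefficient functions lie in all $L^2$-Sobolev spaces, and the Gronwall argument given there also works in the algebra norm $\|\cdot\|_2$. On such intervals our $v_j$ thus have the expansion in powers of $\eps$ computed in \cite{BJL}, up to $O(\eps^{m+1})$.
\end{Remark}

\begin{Remark}[Exponential accuracy]
In case (G) the choice $m=1$, which needs only the invertibility of $\cL_3$, gives
\[
\|R(\eps t)\|_{L^\infty}\le C(1+\eps t)^{-2/3}\exp(-c\eps^{-1/s}).
\]
Suppose that all $\cL_j$ with $j\ge3$ are invertible and that $\omega$ is not an eigenvalue of $A(\kappa)$. This is so for the nonzero frequencies of the Klein--Gordon system. Then $|\cL_j^{-1}|=O(1/j)$, and $m=\infty$ is admissible. Hence $\tn{v_j}\le C(C\eps)^{|j|-1}$ for all $j$, and $p$ determines the polarized solution up to $O(\exp(-c\eps^{-1/s}))$.
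\end{Remark}

\begin{Corollary}[Nearby initial values]\label{Cor}
Let $\tend=\infty$. A solution $u'$ with $\|u'(0)-u(0)\|_2\le\varsigma\le c$ exists and satisfies $\|u'(t)-u(t)\|_2\le C\varsigma$ for $0\le t\le c/(\eps\varsigma^2)$. In particular, for fixed $m$ the solution of \cite{BJL} remains polarized up to $O(\eps^{m+1})$ over times of order $\eps^{-2m-3}$.
\end{Corollary}

\begin{Proposition}[Limits of the result]\label{Prop}\leavevmode
\begin{itemize}
\item[\rm(a)] There is a system with $d=1$ that satisfies Assumption~\ref{Ass.om} and Assumption~\ref{Ass.L} with $m=\infty$ and has the following properties. For every $p$ we have $\|U(\tau)\|_{L^\infty}\le C\jb\tau^{-1/2}$. For every $\eps>0$, the only solution of \eqref{PDE} that is bounded in $L^2\cap L^\infty$ for $t\ge0$ is zero.
\item[\rm(b)] Let $T=0$, $\cP\ne\Id$ and $\tend<\infty$. There is a solution $v'\ee^{\ii\theta}+c.c.$ of maximum norm at least $c\,\Phi(1/\eps)$ such that $\cP v'(0)=0$ and $v'$ obeys the bounds for $v_1$ in Theorem~\ref{thm}.
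\item[\rm(c)] For every $s\ge1$ there are a linear system and an envelope of class {\rm(G)} with the following property. For small $\eps$ and every $m\ge1$, the truncated series $\widetilde y_1=\sum_{\ell\le m}\eps^\ell y_1^\ell$ that approximates $\cP v_1$ in \cite[Section 3]{BJL} satisfies
\[
\sup_{0\le\tau\le1}\|\widetilde y_1(\tau)-\cP v_1(\tau)\|_{L^2}\ge\exp\big(-C\eps^{-1/(3s-1)}\big).
\]
\end{itemize}
\end{Proposition}

By (a), Theorem~\ref{thm} becomes false if the exponent $2$ in Assumption~\ref{Ass.NLS} is replaced by any larger one. By (b), for bounded $\Lambda$ the term $\Phi$ in the uniqueness statement is optimal up to the value of $c$, even for expansions without remainder. We will see that Assumption~\ref{Ass.NLS} with $\tend=\infty$ forces $\operatorname{rank}H\ge2$. We do not address whether structural conditions on $T$ give global polarized solutions for $\operatorname{rank}H\le1$.

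\section{Construction of the modulated Fourier expansion}\label{Sec.construction}

\subsection{Modulation equations}

With $B(k)=A(k)-(c_g\cdot k)\Id$, the system \eqref{PDE} becomes
\[
\partial_\tau u=\cA u+T(u,u,u),\qquad \cA=-\eps^{-1}B(\partial_\xi)-\eps^{-2}E,
\]
and $\theta=\kappa\cdot\xi/\eps+(\kappa\cdot c_g-\omega)\tau/\eps^2$. As in \cite{BJL},
\[
(\partial_\tau-\cA)(\ee^{\ii j\theta}f)=\ee^{\ii j\theta}\cM_jf,\qquad
\cM_j=\partial_\tau+\ii\eps^{-2}\big(\cL_j+\eps B(D)\big).
\]
For a family $V=(v_j)$ with $v_{-j}=\overline{v_j}$, let $T_j(V)=\sum_{j_1+j_2+j_3=j}T(v_{j_1},v_{j_2},v_{j_3})$. We want to solve $\cM_jv_j=T_j(V)$ on $I$. The equation for $-j$ is the complex conjugate of that for $j$.

It is convenient to work on the whole line. Choose $\chi:\R\to[0,1]$ with $\chi=1$ on $I$ and
\begin{equation}\label{chi}
|\chi^{(a)}|\le C^{a+1}(2a)!\qquad(a\ge0),
\end{equation}
supported within a small distance, at most $1/2$, of $I$. Such cutoffs exist because the Gevrey class of order $2$ is not quasi-analytic. By local existence, if the distance is small enough, $U$ extends to a solution on $\R$ of \eqref{NLS} with right-hand side $\cP g^0$, where
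\[
g^0=\chi\,\cN(U).
\]

\subsection{The selected branch}

For small $z$, the matrix $\cL_1+B(z)$ has the eigenvalue $\lambda(z)=\omega_1(\kappa+z)-\omega-c_g\cdot z$. Let $\Pi(z)$ be its eigenprojection. Fix an even $\phi\in C_c^\infty((-2,2);[0,1])$ with $\phi=1$ on $[-1,1]$. For small $\delta>0$ we extend $\lambda$ and $\Pi$ from $|z|\le\delta$ to $\R^d$ by
\[
\widetilde\lambda(z)=\tfrac12z\cdot Hz+\phi(|z|/\delta)\big(\lambda(z)-\tfrac12z\cdot Hz\big),\qquad
\widetilde\Pi(z)=\Pi\big(\phi(|z|/\delta)z\big).
\]
Then $|\nabla^2\widetilde\lambda-H|+|\widetilde\Pi-\cP|\le C\delta$. The matrix $\Gamma=\widetilde\Pi\,(\cP\widetilde\Pi\cP+\cP^\perp)^{-1}\cP$ satisfies $\widetilde\Pi\Gamma=\Gamma$ and $\cP\Gamma=\cP$. We set
\[
\Pi_\eps=\widetilde\Pi(\eps D),\qquad \Gamma_\eps=\Gamma(\eps D),\qquad
\Omega(k)=\eps^{-2}\widetilde\lambda(\eps k),\qquad S(\tau)=\ee^{-\ii\tau\Omega(D)} .
\]

\subsection{Inverses of the modulation operators}

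Let $\cK$ be the Banach algebra of convolutions with matrix-valued measures $\mathfrak m$ on $\R^{1+d}$, normed by $\int\jb\tau^2\,d|\mathfrak m|$. Composition in $\cK$ corresponds to multiplication of Fourier symbols. The operators $\Pi_\eps$ and $\Gamma_\eps$ are bounded in $\cK$ uniformly in $\eps$. Moreover $\|\Pi_\eps-\cP\|_\cK\le C\delta$, because $\widetilde\Pi(\delta z)-\cP$ is supported in $|z|\le2$ and is $O(\delta)$ with each of its derivatives.

For $K\ge1$ and $D_\tau=-\ii\partial_\tau$ define
\[
\Theta_K=\phi(D_\tau/K^2)\prod_{\iota=1}^d\phi(D_\iota/K).
\]
These operators are uniformly bounded in $\cK$. With a small $c_0>0$ we take
\[
K=\frac{c_0}{\Lambda\eps},\qquad \Theta=\Theta_K,\qquad \cD=\big(\eps^2D_\tau+\eps B(D)\big)\Theta_{2K}.
\]
By scaling, $\|\cD\|_\cK\le C(\eps^2K^2+\eps K)\le Cc_0/\Lambda$. The matrix $\cL_1+\cP$ is invertible. We fix first $\delta$ and then $c_0$ so small that Neumann series define
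\begin{align*}
Q_1&=-\ii\eps^2(\cL_1+\Pi_\eps+\cD)^{-1}(\Id-\Pi_\eps), & \|Q_1\|_\cK&\le C\eps^2,\\
Q_j&=-\ii\eps^2(\cL_j+\cD)^{-1}\quad(3\le j\le m+2), & \|Q_j\|_\cK&\le2\Lambda\eps^2 .
\end{align*}
We also require $2\sqrt d\,c_0\le\delta<|\kappa|$. A few further smallness conditions on $\delta$ and $c_0$ appear below; they depend only on the linear system.

On the support of the symbol of $\Theta$ we have $|\eps k|\le\delta$, and the symbol of $\Theta_{2K}$ equals $1$. There the symbols of $\Pi_\eps$ and $\cL_1+\cD$ commute. Hence
\begin{equation}\label{Q.id}
\Theta\cM_1Q_1=\Theta(\Id-\Pi_\eps),\qquad \Theta\cM_jQ_j=\Theta\quad(3\le j\le m+2).
\end{equation}
For every $j$, resonant or not, an exact right inverse of $\cM_j$ on decaying functions is
\[
G_jf(\tau)=-\int_0^\infty\ee^{\ii\sigma(\cL_j+\eps B(D))/\eps^2}f(\tau+\sigma)\,d\sigma .
\]
It commutes with $\partial_\tau$ and $\partial_\xi$.

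\subsection{Equations for the modulation functions}

We call $j$ \emph{low} if $|j|\le m+2$ and \emph{high} otherwise. For a function $g$ define
\begin{equation}\label{v1}
v_1[g]=y+Q_1g,\qquad
y(\tau)=S(\tau)\Gamma_\eps\big(p-(Q_1g)(0)\big)+\int_0^\tau S(\tau-\sigma)\Pi_\eps g(\sigma)\,d\sigma .
\end{equation}
Since $\cP\Gamma=\cP$, we have $\cP v_1[g](0)=p$. Since $y=\Pi_\eps y$, we have $\Theta\cM_1y=\Theta\Pi_\eps g$. The unknowns are $g$ and $(v_j)_{j\ge3}$. With $v_1=v_1[g]$ they are to satisfy
\begin{equation}\label{FP}
g=\chi T_1(V),\qquad v_j=Q_j\chi T_j(V)\quad(j\ge3\text{ low}),\qquad v_j=G_j\chi T_j(V)\quad(j\text{ high}).
\end{equation}
By \eqref{Q.id}, a solution of \eqref{FP} satisfies
\begin{equation}\label{almost}
\cM_j\Theta v_j=\Theta\chi T_j(V)\quad(j\text{ low}),\qquad \cM_jv_j=\chi T_j(V)\quad(j\text{ high}).
\end{equation}
Functions in the range of $G_j$ are needed only for $\tau\ge-1$, and all their norms are taken over this half-line.

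\section{Bounds for the modulation functions}\label{Sec.bounds}

\subsection{Function spaces}

We use the following standard properties of modulation spaces \cite{Fe,WH}. For $1\le q\le q'$ and $k\in\R^d$,
\begin{equation}\label{mod}
\|f\|_{q'}\le C\|f\|_q\le C\|f\|_{W^{d+1,q}},\qquad \|\ee^{\ii k\cdot\xi}f\|_q\le C\|f\|_q,
\end{equation}
with $C$ independent of $k$, and
\begin{equation}\label{Holder}
\|T(f_1,f_2,f_3)\|_q\le C\|f_1\|_{q_1}\|f_2\|_{q_2}\|f_3\|_{q_3}\qquad\text{if }\ \tfrac1q=\tfrac1{q_1}+\tfrac1{q_2}+\tfrac1{q_3}.
\end{equation}
A Fourier multiplier whose symbol has bounded derivatives up to order $d+1$ is bounded for $\|\cdot\|_q$. For $q=2$ its norm is at most the supremum of the symbol. In particular, $S(\tau)$, $\ee^{\tau\cA}$ and the group in $G_j$ are isometries for $\|\cdot\|_2$.

By Taylor's formula, $\Omega(k)=\sum_{|\alpha|=2}\lambda_\alpha(\eps k)k^\alpha$, where the $\lambda_\alpha$ and their derivatives are bounded. So there is $h\ge2$, independent of $\eps\le1$, with
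\begin{equation}\label{h}
\|\Omega(D)f\|_q\le\tfrac h2\max_{|\alpha|=2}\|\partial^\alpha f\|_q .
\end{equation}
For $F=F(\tau,\xi)$ and $\rho\ge0$ let
\[
[F(\tau)]_{q,\ell}=\max_{2a+|\alpha|=\ell}h^{-a}\|\partial_\tau^a\partial_\xi^\alpha F(\tau)\|_q,\qquad
\|F(\tau)\|_{q,\rho}=\sum_{\ell\ge0}\frac{\rho^\ell}{M_\ell}[F(\tau)]_{q,\ell}.
\]
Terms with $M_\ell=\infty$ are omitted, and $\|\cdot\|_{q,0}=\|\cdot\|_q$.

In the Leibniz rule for $\partial^{(\ell)}$, consider the terms that put order $\ell'$ on the first factor. Their coefficients sum to at most $\binom\ell{\ell'}$, because $(1+z^2)^a(1+z)^{|\alpha|}$ is majorized coefficientwise by $(1+z)^\ell$. Also $\binom\ell{\ell'}M_\ell^{-1}\le M_{\ell'}^{-1}M_{\ell-\ell'}^{-1}$. Thus \eqref{Holder} holds for the norms $\|\cdot\|_{q,\rho}$ with the same constant. By \eqref{chi} and \eqref{mod} we can fix $\rho_0\in(0,1]$ such that $\|p\|_{6/5,\rho_0}<\infty$ and multiplication by $\chi$ is uniformly bounded for $\rho\le\rho_0$. From now on $0\le\rho\le\rho_0$.

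Let $\beta=2/3$ if $\tend=\infty$ and $\beta=0$ otherwise. We define Banach spaces of functions, continuous in $\tau$ together with the derivatives involved, by the norms
\begin{gather*}
\|F\|_{X_\rho}=\sup_\tau\big(\|F(\tau)\|_{2,\rho}+\jb\tau^\beta\|F(\tau)\|_{6,\rho}\big),\\
\|F\|_{Y_\rho}=\sup_\tau\jb\tau^{7/6}\|F(\tau)\|_{6/5,\rho},\qquad
\|F\|_{Z_\rho}=\sup_\tau\jb\tau^2\|F(\tau)\|_{2,\rho}.
\end{gather*}
Both $Y_\rho$ and $Z_\rho$ embed into $X_\rho$. On all three spaces the operator norm of an element of $\cK$ is at most its $\cK$-norm. Since $\chi$ has compact support when $\beta=0$, we have in both cases
\begin{align}
\|\chi T(f_1,f_2,f_3)(\tau)\|_{6/5,\rho}&\le C\jb\tau^{-4/3}\|f_1(\tau)\|_{2,\rho}\|f_2\|_{X_\rho}\|f_3\|_{X_\rho},\label{TY}\\
\|\chi T(f_1,f_2,f_3)\|_{Z_\rho}&\le C\|f_1\|_{X_\rho}\|f_2\|_{X_\rho}\|f_3\|_{X_\rho},\label{TZ}
\end{align}
and likewise with permuted arguments. Finally, for $\rho_1\le\rho_2$,
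\begin{equation}\label{shrink}
\|F\|_{Y_{\rho_1}}\le\|F\|_{Y_0}+(\rho_1/\rho_2)\|F\|_{Y_{\rho_2}},
\end{equation}
and the same holds for $Z$.

\subsection{Decay estimates}

\begin{Lemma}\label{Lem.NLS}
The function $g^0$ is continuous in $\tau$ for $\|\cdot\|_{6/5}$, and $\|g^0(\tau)\|_{6/5}\le C\jb\tau^{-6/5}$. If $\tend=\infty$, then $\operatorname{rank}H\ge2$.
\end{Lemma}

\begin{proof}
By \eqref{mod} and \eqref{Holder}, only the behaviour as $\tau\to\infty$ for $\tend=\infty$ needs attention. The Moser estimate $\|\cN(U)\|_{W^{\ell,2}}\le C_\ell\|U\|_{L^\infty}^2\|U\|_{W^{\ell,2}}$ and Gronwall's lemma show that $U$ is bounded in every $W^{\ell,2}$. For $\ell=0$ they also give $\|U(\tau)\|_{L^2}\ge c>0$.

Use orthonormal coordinates in which $H=\operatorname{diag}(H_1,\dots,H_d)$. The operators $J_\iota=\xi_\iota+\ii\tau H_\iota\partial_\iota$ commute with the linear part of \eqref{NLS}, and
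\[
J_\iota T(U,U,\overline U)=T(J_\iota U,U,\overline U)+T(U,J_\iota U,\overline U)-T(U,U,\overline{J_\iota U}).
\]
Hence $J_\iota U$ is bounded in $L^2$, and $\|\xi_\iota U\|_{L^2}\le C(1+|H_\iota|\tau)$. Half of the mass of $U$ therefore lies in a box of volume $C\jb\tau^{\operatorname{rank}H}$. This gives $\|U\|_{L^\infty}^2\ge c\jb\tau^{-\operatorname{rank}H}$, so $\operatorname{rank}H\ge2$ by Assumption~\ref{Ass.NLS}.

Say $H_1H_2\ne0$, and write $\xi=(\xi',\xi'')$ with $\xi'=(\xi_1,\xi_2)$. The bounds for $J_1U$ and $J_2U$ mean that the $\xi'$-gradient of $\ee^{-\ii(\xi_1^2/H_1+\xi_2^2/H_2)/(2\tau)}U$ is $O(1/\tau)$ in $L^2$. The Gagliardo--Nirenberg inequality in $\xi'$ and H\"older's inequality in $\xi''$ give $\|U\|_{L^2_{\xi''}L^6_{\xi'}}\le C\tau^{-2/3}$. By Young's inequality and the Sobolev bounds, for $\tau\ge1$ and all $\ell$,
\[
\|\psi(D-\nu)U\|_{L^6}\le C_\ell\min\big(\tau^{-2/3},(1+|\nu|)^{-\ell}\big)\le C_\ell\,\tau^{-3/5}(1+|\nu|)^{-\ell/10}.
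\]
Thus $\|U\|_6\le C\jb\tau^{-3/5}$, and $\|g^0\|_{6/5}\le C\|U\|_2\|U\|_6^2$ gives the claim.
\end{proof}

\begin{Lemma}\label{Lem.lin}
We have $\|v_1[g]\|_{X_\rho}\le C(1+\|g\|_{Y_\rho})$. The difference $\dot v_1=v_1[g+\dot g]-v_1[g]$ satisfies $\|\dot v_1\|_{X_\rho}\le C\|\dot g\|_{Y_\rho}$ and
\begin{equation}\label{Volterra}
\|\dot v_1(\tau)\|_{2,\rho}\le C\Big|\int_0^\tau\|\dot g(\sigma)\|_{6/5,\rho}\,d\sigma\Big|+C(\rho^2+\eps^2)\|\dot g\|_{Y_\rho}.
\end{equation}
\end{Lemma}

\begin{proof}
We first show that, uniformly in $\eps$,
\begin{equation}\label{disp}
\|S(\tau)f\|_6\le C\jb\tau^{-\beta}\|f\|_{6/5}.
\end{equation}
For $\beta=0$ or $|\tau|\le1$ this follows from \eqref{mod} and the isometry property. Otherwise use the coordinates $k=(k',k'')$ of the preceding proof. For small $\delta$ and each $k''$, the map $k'\mapsto\nabla_{k'}\Omega(k)$ is a small Lipschitz perturbation of a linear isomorphism of $\R^2$. The phase $\xi\cdot k-\tau\Omega(k)$ thus has exactly one critical point $k_0'$ in $k'$, and its $k'$-gradient has length at least $c|\tau||k'-k_0'|$. Its second and third derivatives are $O(|\tau|)$.

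Let $\widetilde\psi\in C_c^\infty$ equal $1$ on the support of $\psi$. Cutting out the disc $|k'-k_0'|\le|\tau|^{-1/2}$ smoothly and integrating by parts twice outside it gives
\[
\Big|\int\ee^{\ii(\xi\cdot k-\tau\Omega(k))}\widetilde\psi(k-\nu)\,dk\Big|\le C|\tau|^{-1}
\]
uniformly in $\xi$, $\nu$ and $\eps$. Interpolation with the $L^2$ bound and summation over $\nu$ prove \eqref{disp}.

The function $y$ in \eqref{v1} solves $\partial_\tau y=-\ii\Omega(D)y+\Pi_\eps g$. Hence
\[
\partial_\tau^ay=(-\ii\Omega(D))^ay+\sum_{a'<a}(-\ii\Omega(D))^{a-1-a'}\partial_\tau^{a'}\Pi_\eps g .
\]
By \eqref{h}, $[y]_{q,\ell}\le\max_{|\alpha|=\ell}\|\partial_\xi^\alpha y\|_q+[\Pi_\eps g]_{q,\ell-2}$, where the last term is absent for $\ell<2$. Since $M_\ell\ge M_{\ell-2}$,
\[
\|y(\tau)\|_{q,\rho}\le\sum_\ell\frac{\rho^\ell}{M_\ell}\max_{|\alpha|=\ell}\|\partial_\xi^\alpha y(\tau)\|_q+C\rho^2\|g(\tau)\|_{q,\rho}.
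\]
Space derivatives commute with the operators in \eqref{v1}. For $q=2$ we use that $S$ is an isometry. For $q=6$ we use \eqref{disp} and $\int_\R\jb{\tau-\sigma}^{-\beta}\jb\sigma^{-7/6}d\sigma\le C\jb\tau^{-\beta}$. Together with $\|Q_1g\|_{Y_\rho}\le C\eps^2\|g\|_{Y_\rho}$ this gives all assertions, those for $\dot v_1$ by setting $p=0$.
\end{proof}

\subsection{Solution of the fixed-point problem}

Since $p$ is not small, we use equivalent norms with a large parameter $\gamma$:
\begin{align*}
\|g\|_\sharp&=\sup_{\tau\in\R}\ \exp\Big(-\gamma\Big|\int_0^\tau\jb\sigma^{-7/6}d\sigma\Big|\Big)\jb\tau^{7/6}\|g(\tau)\|_{6/5,\rho},\\
\|v\|_\flat&=\sup_{\tau\ge-1}\exp\Big(-\gamma\int_\tau^\infty\jb\sigma^{-4/3}d\sigma\Big)\jb\tau\,\|v(\tau)\|_{2,\rho}.
\end{align*}
Both integrals are at most $6$. So $\|g\|_\sharp\le\|g\|_{Y_\rho}\le\ee^{6\gamma}\|g\|_\sharp$ and $\|v\|_{X_\rho}\le C\ee^{6\gamma}\|v\|_\flat$. We have $\|G_jf(\tau)\|_{2,\rho}\le\int_\tau^\infty\|f(\sigma)\|_{2,\rho}\,d\sigma$, and $\jb\tau\le2\jb\sigma$ for $\sigma\ge\tau\ge-1$. With \eqref{TY} this yields
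\begin{equation}\label{G}
\|G_jf\|_\flat\le C\|f\|_{Z_\rho},\qquad
\|G_j\chi T(f_1,f_2,f_3)\|_\flat\le\frac C\gamma\|f_1\|_\flat\|f_2\|_{X_\rho}\|f_3\|_{X_\rho},
\end{equation}
also with permuted arguments. Here $C$ is independent of $j$, $\gamma$ and $\rho$.

For a parameter $0<\vartheta\le1$ define
\[
b^2=\frac{\vartheta}{\Lambda\eps^2},\qquad
\mu_j=2^{|j|}b^{|j|-1}\quad(j\text{ low}),\qquad \mu_j=2^{|j|}\vartheta b^{m+1}\quad(j\text{ high}).
\]
We take $\Lambda\eps$ so small that $\vartheta b^2\ge1$. Then $\mu_j\ge2^{|j|}$ for all $j$, and $\mu_j\ge\vartheta b^2$ for $|j|\ge3$. For $j=j_1+j_2+j_3$ we have $\sum_i(|j_i|-1)\ge|j|-3$, and it follows that
\begin{equation}\label{weights}
\frac{\mu_j}{\mu_{j_1}\mu_{j_2}\mu_{j_3}}\le
\begin{cases}
b^2&\text{if $j$ is low},\\
\vartheta&\text{if $j$ is high and $j_1,j_2,j_3$ are low},\\
1&\text{if $j$ and at least one $j_i$ are high}.
\end{cases}
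\end{equation}

\begin{Lemma}\label{Lem.FP}
There are $\vartheta,\rho,c,C>0$, independent of $\eps$ and $m$, such that for $\Lambda\eps\le c$ the system \eqref{FP} has a solution with
\begin{equation}\label{FP.bound}
\|g\|_{Y_\rho}+\sum_j\mu_j\|v_j\|_{X_\rho}\le C .
\end{equation}
\end{Lemma}

\begin{proof}
In this proof $C$ is independent of all parameters that remain to be chosen.

(a) \emph{The ball.} Let $g^*=\Theta_{K_0}g^0$. By Lemma~\ref{Lem.NLS}, $\jb\tau^{7/6}g^0(\tau)$ is continuous and vanishes at infinity. Hence $g^*\to g^0$ in $Y_0$ as $K_0\to\infty$. Bernstein's inequality and $M_\ell\ge\ell!$ give $g^*\in Y_{\rho_0}$. By \eqref{shrink}, $\|g^*\|_{Y_\rho}\le\|g^0\|_{Y_0}+1$ if $K_0$ is large and then $\rho$ is small. We give the unknowns the norm
\[
\|g\|_\sharp+\sum_{3\le j\le m+2}\mu_j\|v_j\|_{X_\rho}+\sum_{j>m+2}\mu_j\|v_j\|_\flat
\]
and consider the closed ball of radius $r_*\le\ee^{-6\gamma}$ around $(g^*,0)$. By Lemma~\ref{Lem.lin}, \eqref{FP.bound} holds on this ball. The high indices contribute at most $C\ee^{6\gamma}r_*$ to the sum in \eqref{FP.bound}.

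(b) \emph{The Lipschitz constant.} Take two points of the ball and denote differences by a dot. By \eqref{TY}, the first right-hand side of \eqref{FP} changes at time $\tau$ by at most $C\jb\tau^{-4/3}\sum_j\|\dot v_j(\tau)\|_{2,\rho}$ in $\|\cdot\|_{6/5,\rho}$. For $j=\pm1$ we apply \eqref{Volterra}, where integration of the exponential weight gains a factor $1/\gamma$. For $|j|\ge3$ we use $\mu_j\ge\vartheta b^2$. This component therefore has Lipschitz constant at most
\[
C/\gamma+C\ee^{6\gamma}\big(\rho^2+\eps^2+(\vartheta b^2)^{-1}\big).
\]
For the second component, \eqref{TZ}, \eqref{weights} and $b^2\|Q_j\|_\cK\le2\vartheta$ give the constant $C\ee^{6\gamma}\vartheta$.

For the third component we use \eqref{G} and \eqref{weights}. The trilinear terms in which the difference has a high index contribute $C/\gamma$. In the other terms either all three indices are low, or one of the remaining factors has a high index. By \eqref{TZ} they contribute $C\ee^{6\gamma}(\vartheta+\ee^{6\gamma}r_*)$. Altogether the Lipschitz constant is at most
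\begin{equation}\label{Lip}
C/\gamma+C\ee^{12\gamma}\big(r_*+\vartheta+\rho^2+\Lambda\eps^2/\vartheta^2\big).
\end{equation}

(c) \emph{The image of the centre.} At $(g^*,0)$ the third component vanishes, the second has norm at most $C\vartheta$, and the first is $\chi\cN(v_1[g^*])$.

As $\eps\to0$, the symbols of $\Pi_\eps$ and $\Gamma_\eps$ tend to $\cP$ and $\Omega(k)$ tends to $\frac12k\cdot Hk$, locally uniformly. Also $\|Q_1\|_\cK\le C\eps^2$. By dominated convergence and Duhamel's formula for $U$, we get $v_1[g^0]\to U$ in $\|\cdot\|_2$, locally uniformly in $\tau$ and uniformly in $m$. Hence $\chi\cN(v_1[g^0])\to g^0$ in $\|\cdot\|_{6/5}$, locally uniformly in $\tau$. Both functions are uniformly $O(\jb\tau^{-6/5})$ by \eqref{TY} and Lemmas~\ref{Lem.NLS} and~\ref{Lem.lin}. Since $6/5>7/6$, the convergence holds in $Y_0$. With \eqref{TY}, Lemma~\ref{Lem.lin} and \eqref{shrink} we conclude that
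\[
\|\chi\cN(v_1[g^*])-g^*\|_{Y_\rho}\le C\|g^*-g^0\|_{Y_0}+C(K_0)\rho+o(1)\qquad(\eps\to0).
\]

(d) \emph{Choice of parameters.} We choose, in this order, $\gamma$ large, $r_*$ small, $\vartheta$ small, $K_0$ large, $\rho$ small, and $\Lambda\eps$ small. Then \eqref{Lip} is at most $1/2$, and the centre is moved by at most $r_*/2$. Banach's fixed-point theorem applies.
\end{proof}

The parameters $\vartheta$ and $\rho$ are now fixed. Item 1 of Theorem~\ref{thm} holds by construction, and \eqref{FP.bound} gives the first bound in item 2. For the second bound write
\[
\cP^\perp v_1=\cP^\perp(\Pi_\eps-\cP)y+\cP^\perp Q_1g .
\]
By Taylor's formula, $\Pi_\eps-\cP$ is a sum of the operators $\eps D_\iota$ composed with uniformly bounded multipliers. This gains a factor $\eps$ at the cost of one derivative. The last term is $O(\eps^2)$ in $X_\rho$.

\section{Error bound and uniqueness}\label{Sec.error}

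\subsection{The residual}

For every $C_2>0$ there are $c,C>0$ with
\begin{equation}\label{opt}
\inf_{\ell\text{ even}}(C_2/K)^\ell M_\ell\le C\,\Phi(cK).
\end{equation}
In case (S) take $\ell=N$. In case (G) take the largest even $\ell\le(K/(\ee C_2))^{1/s}$, for which the expression is at most $\ee^{-\ell}$.

Let $\widetilde v_j=\Theta v_j$ for low $j$ and $\widetilde v_j=v_j$ for high $j$. The residuals are $r_j=\cM_j\widetilde v_j-\chi T_j(\widetilde V)$.

\begin{Lemma}\label{Lem.res}
We have $\sum_j2^{|j|}\|r_j\|_{Z_\rho}\le C$ and
\[
\sum_j2^{|j|}\big(\|r_j\|_{Z_0}+\|v_j-\widetilde v_j\|_{X_0}\big)\le C\,\Phi(cK).
\]
\end{Lemma}

\begin{proof}
The function $\varphi(z)=(1-\phi(2z))/z$ is the Fourier transform of a square integrable, rapidly decaying function. For every $a\ge0$ we have $1-\phi(z)=(1-\phi(z))\varphi(z)^az^a$. Consequently, in the norm of $X_0$ or $Z_0$ and for even $\ell$,
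\begin{align*}
\|(1-\phi(D_\iota/K))F\|&\le C(C/K)^\ell\|\partial_\iota^\ell F\|,\\
\|(1-\phi(D_\tau/K^2))F\|&\le C(C/K)^\ell\|\partial_\tau^{\ell/2}F\|.
\end{align*}
Writing $1-\Theta$ as a telescoping sum and using \eqref{opt}, we obtain
\begin{equation}\label{tail}
\|(1-\Theta)F\|_{X_0}\le C\Phi(cK)\|F\|_{X_\rho},\qquad \|(1-\Theta)F\|_{Z_0}\le C\Phi(cK)\|F\|_{Z_\rho}.
\end{equation}
By \eqref{almost},
\[
r_j=\chi\big(T_j(V)-T_j(\widetilde V)\big)-(1-\Theta)\chi T_j(V),
\]
where the last term is present only for low $j$. The weight $2^{|j|}$ is submultiplicative, so the lemma follows from \eqref{TZ}, \eqref{FP.bound} and \eqref{tail}.
\end{proof}

\subsection{The exact solution}

\begin{Lemma}\label{Lem.exact}
There are $\rho'>0$ and, for small $\Lambda\eps$, a family $e=(e_j)$ with $e_{-j}=\overline{e_j}$ such that $\cM_j(\widetilde v_j+e_j)=T_j(\widetilde V+e)$ on $I$ for all $j$, and
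\[
\sum_j2^{|j|}\sup_{\tau\in I}\jb\tau\|e_j(\tau)\|_{2,\rho'}\le1,\qquad
\sum_j2^{|j|}\sup_{\tau\in I}\jb\tau\|e_j(\tau)\|_2\le C\,\Phi(cK).
\]
\end{Lemma}

\begin{proof}
We solve
\[
e_j=G_j\big(\chi T_j(\widetilde V+e)-\chi T_j(\widetilde V)-r_j\big)
\]
in the ball $\sum_j2^{|j|}\|e_j\|_\flat\le\ee^{-6\gamma}$, where $\|\cdot\|_\flat$ is formed with $\rho'\le\rho$ and a new $\gamma$. On this ball $\sum_j2^{|j|}\|\widetilde v_j+e_j\|_{X_{\rho'}}\le C$, with $C$ independent of $\gamma$ and $\rho'$. By \eqref{G} the map has Lipschitz constant $C/\gamma$. We fix $\gamma$ so that this is at most $1/2$.

By \eqref{G}, \eqref{shrink} and Lemma~\ref{Lem.res}, the image of $0$ has norm at most $C(\Phi(cK)+\rho'/\rho)$. For small $\rho'$ and $\Lambda\eps$ the ball is thus mapped into itself, and there is a fixed point. It satisfies the first bound. The same Lipschitz estimate with $\rho'=0$, applied to $e$ and $0$, gives the second.
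\end{proof}

We now define
\[
u=\sum_j(\widetilde v_j+e_j)\,\ee^{\ii j\theta}.
\]
This series and its first derivatives converge uniformly, so $u$ is a real classical solution of \eqref{PDE}. The remainder in \eqref{mfe} is $R=\sum_j(\widetilde v_j-v_j+e_j)\ee^{\ii j\theta}$. Item 3 of Theorem~\ref{thm} follows from \eqref{mod} and Lemmas~\ref{Lem.res} and~\ref{Lem.exact}.

For item 4, note that $\sum_j\|\chi T_j(V)\|_{Z_0}\le C$ by \eqref{TZ}. So \eqref{FP} and Lemma~\ref{Lem.exact} give $u=\ee^{\ii\theta}\Theta y+c.c.+O(\jb\tau^{-1})$ in $\|\cdot\|_2$. Since $(\partial_\tau+\ii\Omega(D))\Theta y=\Pi_\eps\Theta g$ is bounded in $Z_0$, we have $\Theta y=S(\tau)f_++O(\jb\tau^{-1})$ for $\tau\ge0$. Here $f_+=\Pi_\eps f_+$ has its spectrum in $|\eps k|\le\delta$. Thus $u_+=\ee^{\ii\theta}S(\tau)f_++c.c.$ has the required properties.

\subsection{Uniqueness}

Let $w=u-u'$, $w_j=v_j-v_j'$ and $\bar\eta=\eta+\eta'$. All $O$-terms refer to $\|\cdot\|_2$. We have
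\begin{equation}\label{w}
w=\sum_{|j|\le m}w_j\ee^{\ii j\theta}+O(\bar\eta).
\end{equation}
The norms $\tn u$ and $\tn{u'}$ are bounded, so the two nonlinear terms differ by at most $C\jb\tau^{-4/3}\|w\|_2$. Duhamel's formula and Gronwall's lemma give
\begin{equation}\label{w.Gronwall}
\|w(\tau)\|_2\le C\|w(0)\|_2,\qquad \|\ee^{-\tau\cA}w(\tau)-w(0)\|_2\le C\tau\|w(0)\|_2 .
\end{equation}
Let $\Xi$ be the sharp Fourier cutoff to $|k|\le K$. By the derivative bounds and \eqref{opt}, $\sum_j\|(1-\Xi)w_j\|_2\le C\Phi(cK)$. We may therefore replace $w_j$ by $\Xi w_j$ in \eqref{w}.

Take $\zeta\ge0$ with integral $1$, supported in a short interval $(0,\tau_0)$ and satisfying \eqref{chi}. Averaging the second estimate in \eqref{w.Gronwall} against $\zeta$ gives
\begin{equation}\label{average}
w(0)=\sum_{|j|\le m}\ee^{\ii j\kappa\cdot\xi/\eps}f_j+O\big(\bar\eta+\tau_0\|w(0)\|_2\big),
\end{equation}
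where
\[
f_j=\int\zeta(\tau)\,\ee^{\ii\tau(\cL_j+\eps B(D))/\eps^2}\,\Xi w_j(\tau)\,d\tau .
\]
For $|k|\le K$ and $3\le|j|\le m$, the inverse of $\cL_j+\eps B(k)$ is bounded by $2\Lambda$. For $j=1$ the inverse on the range of $\Id-\Pi(\eps k)$ is bounded by $C$. Each integration by parts in $\tau$ thus gains a factor $C\Lambda\eps^2\le CK^{-2}$. Integrating by parts $\ell/2$ times and using \eqref{opt}, we find
\[
\|(\Id-\Pi_\eps)f_1\|_2+\sum_{3\le|j|\le m}\|f_j\|_2\le C\Phi(cK),
\]
with constants that depend on $\tau_0$.

The balls of radius $K$ around the points $j\kappa/\eps$ are disjoint. We restrict \eqref{average}, and \eqref{w} at $\tau=0$, to the frequencies in the ball with $j=1$, and apply $\cP$. Since $\cP w_1(0)=0$, this gives $\cP f_1=O(\bar\eta+\tau_0\|w(0)\|_2)$. Since $|\widetilde\Pi-\cP|\le1/2$, we also have $\|f_1\|_2\le2\|\cP f_1\|_2+2\|(\Id-\Pi_\eps)f_1\|_2$. Inserting these bounds into \eqref{average} yields
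\[
\|w(0)\|_2\le C(\tau_0)\bar\eta+C\tau_0\|w(0)\|_2,
\]
where the last constant is independent of $\tau_0$. We fix $\tau_0$ small and obtain $w=O(\bar\eta)$ at all times from \eqref{w.Gronwall}. Restricting \eqref{w} to the $j$th ball gives $w_j=O(\bar\eta)$. Theorem~\ref{thm} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{Cor}]
For $w=u'-u$, the nonlinear terms differ by at most $C(\jb\tau^{-4/3}+\|w\|_2^2)\|w\|_2$. Hence
\[
\|w(\tau)\|_2\le C\varsigma\exp\Big(C\int_0^\tau\|w(\sigma)\|_2^2\,d\sigma\Big).
\]
A continuity argument gives the claim for $\tau\le c\varsigma^{-2}$. By Remark~\ref{Rem.old}, we can take $\varsigma=C\eps^{m+1}$ for the solution of \cite{BJL}.
\end{proof}

\section{Limits of the result}\label{Sec.examples}

We prove Proposition~\ref{Prop}. Parts (a) and (c) use the Klein--Gordon operator with $d=1$,
\[
A_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
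E=\begin{pmatrix}0&0&-1\\0&0&0\\1&0&0\end{pmatrix},\qquad \kappa=1,\qquad \omega=\sqrt2 .
\]
The matrix $\cH(k)=kA_1-\ii E$ has the eigenvalues $\pm\omega_1(k)=\pm\sqrt{1+k^2}$ and $0$, with unit eigenvectors
\[
\mathbf e_\pm(k)=\frac{(\pm\omega_1(k),\,k,\,-\ii)}{\sqrt2\,\omega_1(k)},\qquad
\mathbf e_0(k)=\frac{(0,\,1,\,\ii k)}{\omega_1(k)} .
\]
For $j\ge3$ the eigenvalues of $\cL_j$ have modulus at least $\sqrt2j-\sqrt{1+j^2}>1$. So Assumptions~\ref{Ass.om} and~\ref{Ass.L} hold with $m=\infty$. Both $H=\omega_1''(1)$ and $\omega_1'''(1)$ are nonzero.

\subsection{The integrability condition}

Let $\mathbf a=(1,-\sqrt2,0)$ and $T(u,v,w)=(\mathbf a\cdot u)(\mathbf a\cdot v)(\mathbf a\cdot w)\,\mathbf a$. Since $\mathbf a\cdot\mathbf e_+(1)=0$, equation \eqref{NLS} is the free Schr\"odinger equation, and $\|U(\tau)\|_{L^\infty}\le C\jb\tau^{-1/2}$.

We need an inequality for the linear flow. Let $z=z_+\mathbf e_++z_-\mathbf e_-+z_0\mathbf e_0$ and $t_*=2\pi/\sqrt2<5$. Then, uniformly in $k$,
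\begin{equation}\label{obs}
\int_0^5|\mathbf a\cdot\ee^{-\ii t\cH(k)}z|^2\,dt\ \ge\sum_{\sigma\in\{+,-,0\}}|z_\sigma|^2\,|\mathbf a\cdot\mathbf e_\sigma(k)|^2\ \ge\ c\,\big|(\ee^{-\ii t_*\cH(k)}-\Id)z\big|^2 .
\end{equation}
For the first inequality, note that the eigenvalues are at least $1$ apart. The Gram matrix of the three exponentials thus has diagonal entries $5$ and other entries of modulus at most $2$. For the second, $\mathbf a\cdot\mathbf e_\pm(k)$ vanishes only at $k=\pm1$, to first order, and has nonzero limits at infinity. The function $\ee^{\ii t_*\omega_1(k)}-1$ also vanishes at $k=\pm1$, and $z_0$ does not contribute to the right-hand side.

Now let $u$ be a solution that is bounded in $L^2\cap L^\infty$ for $t\ge0$. Replacing $u$ by $\eps u(\eps t,\eps x)$, we may take $\eps=1$. With $f=\mathbf a\cdot u$,
\[
\partial_t|u|^2+\partial_x(u\cdot A_1u)=2f^4 .
\]
Hence $\int_0^\infty\!\int f^4\,dx\,dt<\infty$. Since $|A_1|=1$,
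\[
\sup_{t\ge0}\int_{|x|>L+t}|u(t)|^2\,dx\le\int_{|x|>L}|u(0)|^2\,dx+2\int_0^\infty\!\!\int_{|x|>L}f^4\,dx\,dt\ \longrightarrow\ 0\qquad(L\to\infty).
\]
There are times $t_i\to\infty$ with $t_i\int_{t_i}^{t_i+5}\!\int f^4\,dx\,dt\to0$. The Cauchy--Schwarz inequality in $|x|\le L+t$ and the exterior bound give $\int_{t_i}^{t_i+5}\|f\|_{L^2}^2\,dt\to0$. As $f$ is bounded, Duhamel's formula shows that on $[t_i,t_i+5]$ the solution differs by $o(1)$ in $L^2$ from the linear solution with initial value $u(t_i)$. By \eqref{obs} and Plancherel's theorem,
\[
\|u(t_i+t_*)-u(t_i)\|_{L^2}\to0 .
\]
On the other hand, with $f_*(t)=f(t+t_*)$,
\[
\frac{d}{dt}\|u(t+t_*)-u(t)\|_{L^2}^2=2\int(f_*^3-f^3)(f_*-f)\,dx\ge0 .
\]
So $u$ is $t_*$-periodic, and the integrability of $f^4$ forces $f=0$. Then $u$ solves the linear system, and the first inequality in \eqref{obs} gives $u=0$. This proves (a).

\subsection{The accuracy of uniqueness}

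Let $T=0$. Choose $f\ne0$ with $\cP f=0$ and $\widehat f\in C_c^\infty$, and put
\[
v'(\tau)=\Phi(1/\eps)\,\ee^{-\ii\tau(\cL_1+\eps B(D))/\eps^2}f .
\]
Then $v'\ee^{\ii\theta}+c.c.$ is an exact solution. For small $\eps$ its maximum norm at time $0$ is at least $c\,\Phi(1/\eps)$. We have $\|\partial^{(\ell)}v'\|_2\le C(C/\eps)^\ell\Phi(1/\eps)$, and $\eps^{-\ell}\Phi(1/\eps)\le C^\ell M_\ell$ in both cases (S) and (G). Using the last inequality with $\ell$ and with $\ell+1$ gives the two bounds required in (b).

\subsection{Truncated power series}

Take the Klein--Gordon system with $T=0$ and
\[
\widehat p(k)=\exp\big(-(1+k^2)^{1/(2s)}\big)\,\mathbf e_+(1).
\]
Condition (G) follows from $\|f\|_{L^1}\le C\|\widehat f\|_{W^{1,2}}$. Here $g=0$ and $\cP v_1=S(\tau)p$, so the Fourier transform of $\cP v_1$ has modulus $|\widehat p(k)|$.

The Taylor coefficients in $\eps$ of $\Gamma(\eps k)\ee^{-\ii\tau\lambda(\eps k)/\eps^2}\widehat p(k)$ satisfy the recursion and the initial conditions of \cite[Section 3]{BJL}. The Fourier transform of $\widetilde y_1$ is therefore the Taylor polynomial of degree $m$ in $\eps$ of $\ee^{-\ii\tau\lambda(\eps k)/\eps^2}\widehat p(k)$. It equals $\ee^{-\ii\tau Hk^2/2}\pi_k(\tau)\widehat p(k)$, where $\pi_k$ is a polynomial in $\tau$ of degree $m$ with leading coefficient
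\[
\frac1{m!}\Big(-\frac{\ii}{6}\,\eps\,\omega_1'''(1)\,k^3\Big)^m .
\]
By the extremal property of the Legendre polynomials, a monic polynomial of degree $m$ has $L^2(0,1)$ norm at least $\binom{2m}{m}^{-1}(2m+1)^{-1/2}\ge8^{-m}$. Hence $\|\pi_k\|_{L^2(0,1)}\ge(c_1\eps k^3/m)^m$ for $k>0$, with a constant $c_1>0$.

Define $m_0$ by $c_1\eps m_0^{3s-1}=\ee^3$, and let $\bar m=\max(m,m_0)$. For $\bar m^s\le k\le\bar m^s+1$ we have
\[
\|\pi_k\|_{L^2(0,1)}-1\ge\ee^{3m}-1\ge\ee^{2m},\qquad |\widehat p(k)|\ge\ee^{-\bar m-2}.
\]
By Plancherel's theorem,
\[
\|\widetilde y_1-\cP v_1\|_{L^2((0,1)\times\R)}\ge\ee^{2m-\bar m-2}\ge\ee^{-m_0-1}.
\]
Since $m_0=C\eps^{-1/(3s-1)}$, this proves (c).\qed

\end{document}
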